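\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\FF}{{\bf F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\pf}{{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf On the unirationality of Gorenstein log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Gorenstein log del Pezzo surface with a smooth rational point need not be unirational. We first prove that over a separably closed field of characteristic $p$ every such surface of degree $d$ is unirational unless $(d,p)=(1,2)$, $(2,2)$ or $(1,3)$. Then we give a counterexample in each of these three cases. The counterexamples are regular, of Picard number one and of geometric singularity type $8A_1$, $7A_1$ and $4A_2$. The first has only finitely many points over every finitely generated separable extension of its ground field. Finally we give a smooth conic bundle over the affine line, over a separably closed field, which is not unirational.
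\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p$ with algebraic closure $\bar k$. A projective surface $V$ over $k$ is a {\it Gorenstein log del Pezzo surface} if $V_{\bar k}$ is a normal surface whose singularities are rational double points and $-K_V$ is ample. Its {\it degree} is $d=K_V^2$, and its {\it Dynkin type} is that of $V_{\bar k}$. We write $V^0$ for the smooth part of $V$. We call $V$ {\it unirational} if there is a dominant rational map $\PP^n_k\dashrightarrow V$ defined over $k$.

Over ${\bf C}$, Ye [Ye] determined the isomorphism classes of these surfaces in Picard number one by passing to extremal rational elliptic surfaces. For characteristics $2$ and $3$ see [KN]. Over an algebraically closed field all these surfaces are rational. Over an arbitrary field the basic birational question is the following one, which goes back to Segre and Manin.

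\begin{question}
Is a Gorenstein log del Pezzo surface $V$ with $V^0(k)\neq\emptyset$ unirational?
\end{question}

For smooth $V$ the answer is yes if $d\geq 3$ (cf. [Ma], [Ko2]), and if $d=2$ and the point is in general position (cf. [Ma], [STV]). For $p\neq2$, Gao [G] proves unirationality when $d=2$, $k$ is infinite and there is a rational point off the ramification curve. He also proves it when $d=1$, $k$ is perfect and $V$ is singular of a type other than $A_1$ and $A_2$. Smooth unirational surfaces of degree one and Picard number one are constructed in [CLOP]. To our knowledge, no counterexample to Question 1.1 has been found.

If $k$ is separably closed, then $V^0(k)$ is Zariski dense. Our first theorem answers the question over such fields in every degree and characteristic.

\begin{theorem}
Let $p$ be a prime. A non-unirational Gorenstein log del Pezzo surface of degree $d$ exists over some separably closed field of characteristic $p$ if and only if
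$$(d,p)=(1,2),\quad(2,2)\quad\mbox{or}\quad(1,3).$$
\end{theorem}

The counterexamples are listed in Table 1.1. There $b=\sum_{j=0}^6c_js^{6-j}t^j$ is a binary sextic and $F=\sum c_mm$ is a ternary quartic, where $m$ runs over the quartic monomials. The coefficients are independent variables, and $k_0$ is the field which they generate over $\FF_p$.

\begin{center}
Table 1.1
\medskip

\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $p$ & Equation & Ambient space & $d$ & Dynkin type\\ \hline
$V_1$ & $2$ & $y^2=x^3+s^3tx+b(s,t)$ & $\PP(1,1,2,3)$ & $1$ & $8A_1$\\ \hline
$V_2$ & $2$ & $w^2=F(x_0,x_1,x_2)$ & $\PP(1,1,1,2)$ & $2$ & $7A_1$\\ \hline
$V_3$ & $3$ & $y^2=x^3+b(s,t)$ & $\PP(1,1,2,3)$ & $1$ & $4A_2$\\ \hline
\end{tabular}
\end{center}

These surfaces are regular and of Picard number one (Lemma 4.1). Although their anticanonical divisors are ample, their rational points are as scarce as one expects on a surface of general type.

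\begin{theorem}
Let $K$ be a finitely generated separable extension of $k_0$.

$(1)$ The set $V_1(K)$ is finite. The set $V_1(k_0)$ consists of the base point of $|-K_{V_1}|$ alone.

$(2)$ The set $V_2(K)$ lies in finitely many anticanonical curves.

$(3)$ The set $V_3(K)$ lies in the union of finitely many anticanonical curves and finitely many curves $y=c(s,t)$, where $c$ is a cubic form.
\end{theorem}

\begin{corollary}
Let $k$ be any separable extension of $k_0$, for example its separable closure. Then $V_1$, $V_2$ and $V_3$ are not unirational over $k$. Moreover, every $k$-morphism from $\PP^1_k$ to $V_1$ is constant.
\end{corollary}

\begin{remark}\rm
We compare these statements with earlier work.

$(1)$ The closest results are the non-unirational regular cubic hypersurfaces of Koll\'ar [Ko2] and Oguiso--Schr\"oer [OS], and the quartic surface derived from them in [BT2]. Those examples are not geometrically normal. Ours have only singularities $A_1$ or $A_2$ over $\bar k$.

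$(2)$ Our surfaces are not smooth. This is unavoidable in Theorem 1.2, because a smooth projective geometrically rational surface over a separably closed field is rational [Co]. We do not settle Question 1.1 for smooth surfaces or for perfect fields.

$(3)$ That inseparable Fano covers share some properties with varieties of general type is an idea of Koll\'ar [Ko1]. Bounding heights by differentiating an equation is the method used by Voloch [Vol] for curves which change genus. Differentiating along the coefficients of a generic equation and using the linear syzygies between monomials comes from Clemens, Ein and Voisin (cf. [Voi]). The proof of Theorem 1.3 combines these ideas.

$(4)$ The positive half of Theorem 1.2 rests on classical constructions, namely Manin's curves with a triple point and Halphen pencils. Its case $d=2$, $p\neq2$ also follows from [G].
\end{remark}

The same question is asked for conic bundles (cf. [I]). Koll\'ar and Mella [KM] proved unirationality for $p\ne 2$ when there is a rational point and there are at most seven singular fibres. Our method gives a counterexample for conic bundles too.

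\begin{theorem}
Let $a(t)=\sum_{j=0}^4a_jt^j$ and $b(t)=\sum_{j=0}^4b_jt^j$ have independent variables as coefficients, and put $k_1=\FF_2(a_0,\dots,a_4,b_0,\dots,b_4)$. Let $S\to{\bf A}^1$ be the smooth conic bundle with fibres
$$S_t:\quad w^2=a(t)x_0^2+x_0x_1+b(t)x_1^2 .$$
For every finitely generated separable extension $K$ of $k_1$, there are only finitely many $t\in K$ with $S_t(K)\neq\emptyset$. In particular, the geometrically rational surface $S$ is not unirational over the separable closure of $k_1$.
\end{theorem}

Section 2 collects the facts on surfaces and heights which we need. In Section 3 we use rational elliptic surfaces to prove the positive half of Theorem 1.2. Section 4 contains the proofs of Theorem 1.3 and Corollary 1.4, which give the other half. Theorem 1.6 is proved in Section 5.

\section{Preliminaries}

{\bf A. Gorenstein log del Pezzo surfaces over a field}
\medskip

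Let $V$ be a Gorenstein log del Pezzo surface over $k$. The following facts are in [BT1, Section 2]. The surface $V$ has canonical singularities, $V_{\bar k}$ is rational, and $H^1(V,{\cal O}_V)=0$. If $d\geq3$, then $-K_V$ is very ample, and $V$ is a cubic surface for $d=3$. If $d=2$, then $|-K_V|$ defines a finite morphism $\pi:V\to\PP^2$ of degree two. If $d=1$, then $V$ is a sextic in $\PP(1,1,2,3)$, and $|-K_V|$ has a single base point $O\in V^0(k)$.

By a {\it line} we mean the image in $V_{\bar k}$ of a $(-1)$-curve on its minimal resolution.

\begin{lemma}
$(1)$ There are finitely many lines, and no new ones appear over an extension of $\bar k$. An integral curve $C\subset V_{\bar k}$ with $-K_V.C=1$ is a line, or else $d=1$ and $C\in|-K_V|$.

$(2)$ If $d\geq3$ and $P\in V^0(k)$ lies on no line, then the blow-up of $P$ is a Gorenstein log del Pezzo surface of degree $d-1$.
\end{lemma}

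\pf (1) Let $U$ be the minimal resolution of $V_{\bar k}$. A $(-1)$-curve is determined by its class, and $K_U^\perp$ is negative definite. This gives the first assertion. The proper transform $C'$ of $C$ has odd self-intersection at least $-1$ by adjunction. The Hodge index theorem gives $C'^2\leq1/d$, and $C'^2=1$ only if $d=1$ and $C'\sim-K_U$.

(2) The anticanonical morphism of the blow-up is the projection from $P$, and it contracts no curve. \qed

\begin{lemma}
Let $k$ be separably closed and let $L/k$ be finitely generated and separable. If $V_L$ is unirational, then so is $V$.
\end{lemma}

\pf Spread a dominant map out over a smooth variety with function field $L$. The $k$-points of this variety are dense, and we specialize to a general one. \qed

\begin{lemma}
Let $k$ be separably closed and $p\geq5$. Then $V$ is rational, or it is birational to a regular Gorenstein log del Pezzo surface of Picard number one.
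\end{lemma}

\pf The minimal resolution of $V$ over $k$ is a regular surface with nef and big anticanonical divisor and $H^1({\cal O})=0$. The minimal model program [T] contracts it to a regular Mori fibre space $U\to B$.

Suppose that $B$ is a point. By [BT1, Theorem 1.6(1)], for $p\geq5$ a projective normal surface with canonical singularities, ample anticanonical divisor and $H^0({\cal O})=k$ is geometrically normal with canonical singularities. So $U$ is as required.

Suppose that $B$ is a curve. It is geometrically integral and $H^1(B,{\cal O}_B)=0$, so $B=\PP^1_k$. The generic fibre is a regular conic over $k(t)$, which is smooth as $p\neq2$. By Tsen's theorem it splits over the purely inseparable extension $\bar k(t)$, hence over an extension of odd degree. So it splits over $k(t)$, and $U$ is rational. \qed

\noindent{\bf B. Sections of elliptic surfaces}
\medskip

We use two standard facts (cf. [Sh]). First, consider a relatively minimal rational elliptic surface over an algebraically closed field, with zero section $E$. The sections which meet the same component as $E$ in every fibre form a subgroup. On this subgroup the height pairing, which is bilinear, is given by
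\begin{equation}\label{height}
\langle E_1,E_2\rangle=1+E_1.E+E_2.E-E_1.E_2 .
\end{equation}
Secondly, an elliptic curve with non-constant $j$-invariant over the function field of a curve over an algebraically closed field has only finitely many points of bounded height (the Lang--N\'eron theorem).

\medskip
\noindent{\bf C. Derivations and weights}
\medskip

Let $K$ be an infinite field, finitely generated over $\FF_p$. Fix a normal projective variety $M$ over $\FF_p$ with function field $K$. We identify its prime divisors with their valuations $v$, and write $D_v$ for the coefficient of $v$ in a divisor $D$. Degrees are taken in a fixed projective embedding. The set
$$\LL(D)=\{f\in K\mid v(f)\geq-D_v\mbox{ for all }v\}$$
is finite, and it is zero if $\deg D<0$. There are only finitely many effective divisors of bounded degree. Hence only finitely many $f\in K$ have a pole divisor $(f)_\infty$ of bounded degree.

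\begin{lemma}
For every derivation $\partial$ of $K$ there is an effective divisor $D$ such that, for all $v$, all $f,g\in K$ and all $n\in{\bf Z}$,

$(1)$ $v(f\partial g-g\partial f)\geq2\min(v(f),v(g))-D_v$;

$(2)$ if $v(f)\geq pn$, then $v(\partial f)\geq pn-D_v$.

\noindent In particular $\partial t\in\LL(2(t)_\infty+D)$ for all $t\in K$.
\end{lemma}

\pf Since $\Omega^1_M$ is coherent, there is a $D$ with $v(\partial h)\geq-D_v$ whenever $v(h)\geq0$. For (1) take $h=g/f$ or $f/g$. For (2) take $h=\varpi^{-pn}f$, where $\varpi$ is a uniformizer at $v$. \qed

In Sections 4 and 5 we let a $K$-point of a surface vary, and attach to it an effective divisor $N$ on $M$. {\it The letter $D$ will always denote an effective divisor which does not depend on the point.} It may grow from one line to the next.

\begin{definition}
An element $f\in K$ depending on the point has {\rm weight} $m$ if $f\in\LL(mN+D)$. A finite family $(G_i)$ of such elements is {\rm full of weight} $n$ if $\min_iv(G_i)\leq-nN_v+D_v$ for all $v$.
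\end{definition}

Weights add under multiplication, and a fixed element of $K$ has weight $0$.

\begin{lemma}
$(1)$ An element of weight $0$ takes finitely many values. An element of negative weight vanishes when $\deg N$ is large.

$(2)$ If $(G_i)$ is full of weight $n$ and every $fG_i$ has weight $m$, then $f$ has weight $m-n$.

$(3)$ Suppose that $f$ has some weight. To prove that it has weight $m$, it suffices to check the defining inequality at those $v$ with $N_v>D_v$.

$(4)$ Let $N=(t)_\infty$, and let $G$ be a fixed polynomial of degree $n$ over $K$. If $f$ has some weight and $fG(t)$ has weight $m$, then $f$ has weight $m-n$.
\end{lemma}

\pf (1) and (2) are immediate. Where $N_v\leq D_v$, a change of weight changes the inequality by at most a fixed multiple of $D_v$. This gives (3). For (4), choose $D$ so that the leading term of $G(t)$ has strictly smallest valuation whenever $N_v>D_v$, and apply (3). \qed

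\section{Unirationality via Rational Elliptic Surfaces}

In this section $k$ is separably closed and $V$ is a Gorenstein log del Pezzo surface over $k$.

\begin{lemma}
If $d=2$ and $\pi:V\to\PP^2$ is separable, then $V$ is unirational.
\end{lemma}

\pf The morphism $\pi$ is flat, so its fibres have length two. Hence $d\pi\neq0$ at every point of $V^0_{\bar k}$. Thus at most one member of $|-K_V|$ is singular at a given smooth point, and none is if $\pi$ is \'etale there. The singular members therefore form a family of dimension at most one, and the general member is smooth.

Let $\iota$ be the covering involution. Let $W\subset V$ be the dense open set of points $P$ such that $\pi$ is \'etale at $P$, the point $\pi(P)$ lies on the image of no line, and some smooth member of $|-K_V|$ contains $P$. It is stable under $\iota$.

Let $L\supset k$ be a field and $P\in W(L)$. Blowing up $P$ and $\iota P$ gives an elliptic fibration over $\PP^1_L$, on which the exceptional curves $E$ and $E'$ are disjoint sections. Its geometric fibres are integral by Lemma 2.1(1). Take $E$ as zero section, and let $E''$ be the negative of $E'$ in the Mordell--Weil group. On the minimal resolution over $\bar L$, the three sections meet the same component of every fibre. By (\ref{height}) we have $\langle E',E'\rangle=2$. Hence $\langle E'',E''\rangle=2$ and $\langle E',E''\rangle=-2$, and (\ref{height}) gives
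$$E''.E=0,\qquad E''.E'=3 .$$
So $E''\cong\PP^1_L$ maps birationally onto a curve $R_P\subset V_L$ with a triple point at $\iota P$.

Choose $P_0\in W(k)$. The curve $R_{P_0}$ meets $W$, so its generic point is a point $P\in W(k(u))$. Then $R_P$ gives a rational map $\PP^1\times\PP^1\dashrightarrow V$ over $k$. If the closure of its image were a curve $C$, we would have $R_P=C_{k(u)}$. The non-constant point $\iota P$ would be generic on $C$, hence smooth on $R_P$. This is a contradiction, so the map is dominant. \qed

\begin{lemma}
If $d\geq3$, or if $d=2$ and $p\neq2$, then $V$ is unirational.
\end{lemma}

\pf The second case is covered by Lemma 3.1. In the first, Lemma 2.1(2) reduces us to a cubic surface $f=0$. The projection from a smooth point $P=(P_0:\dots:P_3)$ is inseparable only if the polynomial $\sum P_i\,\partial f/\partial x_i$ is zero. Such points lie in a proper linear subspace. Blow up a point of $V^0(k)$ outside this subspace and outside the lines, and apply Lemma 3.1. \qed

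Next we treat degree one. As in [Ye], we pass to an extremal rational elliptic surface.

\begin{lemma}
Let $p\geq5$, and let $V$ be regular of degree one and Picard number one. Then $p=5$ and one of the following holds.

$(i)$ $V$ is given by $y^2=x^3+s(t^5+cs^5)$ with $c\in k$.

$(ii)$ $V$ has Dynkin type $2A_4$, and some member $\Gamma\subset V^0$ of $|-K_V|$ is $k$-isomorphic to the cuspidal cubic $y^2=x^3$.
\end{lemma}

\pf Write $V$ as $y^2=x^3+g_4(s,t)x+g_6(s,t)$. As $\bar k/k$ is purely inseparable, $V_{\bar k}$ has Picard number one. So the ranks of its singularities add up to $8$. Blowing up $O$ and resolving, we get a rational elliptic surface whose reducible fibres correspond to these singularities.

At a singular point $y=0$ and $x$ is the multiple root of the cubic. So the point is defined over the field of definition of its coordinate $(s:t)$. A regular $k$-point is smooth, so $(s:t)$ is not a $k$-point. Therefore every binary form over $k$ vanishes at $(s:t)$ to an order divisible by $p$.

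If some reducible fibre is additive, then $g_4$ and $g_6$ vanish there. Hence $g_4=0$, $p=5$, and $g_6$ is the product of a linear form and an inseparable quintic. This is $(i)$, after a linear change of $s$ and $t$.

Otherwise the reducible fibres are of types $I_{n_i}$ with $p\mid n_i$, $\sum(n_i-1)=8$ and $\sum n_i\leq12$. So $p=5$ and they are $I_5,I_5$. The remaining singular fibres are $I_1,I_1$, or there is one of type $II$. In the first case $j:\PP^1\to\PP^1$ has degree $12$ and is thus separable. Its different has degree at least $8$ over $0$ and at least $6$ over $1728$. Over $\infty$ there are two wildly ramified points, which contribute at least $10$. This contradicts the Hurwitz formula, since $8+6+10>22$. So there is a fibre of type $II$. It lies over a root of $g_4\neq0$, which is a $k$-point because $4<p$. This is $(ii)$. \qed

\begin{lemma}
The surfaces in Lemma $3.3$ are unirational.
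\end{lemma}

\pf $(i)$ Let $\mu,\tau$ be independent variables, and put
$$z=\frac{\tau^5+c}{\mu^{25}},\qquad x=z^2,\qquad y=(z+\mu^5)^3,\qquad t=\mu z+\mu^6+\tau .$$
In characteristic $5$ we have $y^2-x^3=\mu^5z^5+\mu^{25}z+\mu^{30}=t^5+c$. The functions $x$ and $y$ are algebraically independent, so this map is dominant.

$(ii)$ Let $T(u)=(u^2,u^3)\in\Gamma(k(u))$. Let $Y$ be the blow-up of $V_{k(u)}$ at $T(u)$, with exceptional curve $E$, and let $\Gamma'\in|-K_Y|$ be the proper transform of $\Gamma$. The normal bundle ${\cal N}={\cal O}_\Gamma(O-T(u))$ of $\Gamma'$ has order $5$ in ${\rm Pic}^0\,\Gamma={\bf G}_a$. Thus ${\cal N}^i$ has no cohomology for $0<i<5$. From $H^1({\cal O}_Y)=0$ and the sequences
$$0\to{\cal O}_Y((i-1)\Gamma')\to{\cal O}_Y(i\Gamma')\to{\cal N}^i\to0$$
we see that $|5\Gamma'|$ is a pencil without base points. It defines a genus one fibration $\varphi:Y\to\PP^1$, whose general fibre is smooth because $p>3$. The curve $E$ has degree $5$ on the fibres.

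\begin{claim}
The $j$-invariant of $\varphi$ is not constant.
\end{claim}

We check this over the algebraic closure of $k(u)$. The fibres are irreducible because $\rho(Y)=2$. Let $nC$ be a fibre through a singular point of $Y$. Then $n$ divides $5$. If $n=5$, the image of $C$ in $V$ is a curve of anticanonical degree one through $T(u)$, different from $\Gamma$. This contradicts Lemma 2.1(1), since $T(u)$ is generic on $\Gamma$. So $n=1$. The total transform of $C$ on the minimal resolution is a Kodaira fibre in which the complement of a simple component has type $A_4$ or $2A_4$. It must be $I_5$, so $j$ has a pole. This proves the claim.

\medskip
For $m\geq0$ define a self-map $\Psi_m$ of the generic fibre of $\varphi$ by
$$\Psi_m(P)\sim(5m+1)P-mE .$$
Geometrically it is multiplication by $5m+1$ for a suitable origin. We regard it as a dominant rational self-map $\Psi_m(u,\cdot)$ of $V_{k(u)}$. If $P$ is generic over $k(u)$, the points $\Psi_m(u,P)$ are again generic, are pairwise distinct, and lie on the fibre of $\varphi$ through $P$.

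Let $L=k(V)$ and let $P\in V(L)$ be the generic point. The image in $V_{L(u)}$ of the fibre through $P$ meets $\Gamma$ exactly in $T(u)$, so it is not defined over $L$. It is the closure of the points $\Psi_m(u,P)$. Hence one of these points is not in $V(L)$, and it defines a non-constant morphism $r:\PP^1_L\to V_L$.

Let $u_1$ be a new variable. The point $r(u_1)$ is generic over $k(u)$, so we may put
$$r_m(u,u_1)=\Psi_m(u,r(u_1)).$$
Let $\Omega$ be the algebraic closure of $L(u)$, and view the $r_m$ as morphisms $\PP^1_\Omega\to Y_\Omega$ in the variable $u_1$. The curve $r=r_0$ is defined over $L$ and is not contained in $\Gamma$, so it misses $T(u)$. Hence $\varphi\circ r$ has degree $5\deg r^*\Gamma>0$. Since $\varphi\circ r_m=\varphi\circ r$, the $r_m$ are infinitely many points of one genus one curve over $\Omega(u_1)$. Its $j$-invariant is non-constant by Claim 3.5.

By the Lang--N\'eron theorem, the height $\deg r_m^*A$ is unbounded for an ample divisor $A$ on $Y$. Now $A$ is numerically a combination of $\Gamma'$ and $E$, and $\deg r_m^*\Gamma'$ does not depend on $m$. So $\deg r_m^*E>0$ for some $m$, and the image of this $r_m$ in $V_\Omega$ contains $T(u)$.

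Finally regard $r_m$ as a rational map ${\bf A}^2_L\dashrightarrow V_L$. The closure of its image is irreducible and defined over $L$. It contains $T(u)$, hence all of $\Gamma$. It also contains the point $r_m(u,u_1)$, which is not on $\Gamma$. So it is $V_L$, and Lemma 2.2 completes the proof. \qed

Lemmas 2.3, 3.2, 3.3 and 3.4 together give the positive half of Theorem 1.2.

\begin{theorem}
If $(d,p)\neq(1,2),(2,2),(1,3)$, then $V$ is unirational.
\end{theorem}

\section{Rational Points on the Surfaces $V_1$, $V_2$ and $V_3$}

We now prove Theorem 1.3. We begin by checking Table 1.1.

\begin{lemma}
Each $V_i$ is a regular Gorenstein log del Pezzo surface of Picard number one, with the degree and Dynkin type given in Table $1.1$.
\end{lemma}

\pf The surfaces $V_1$ and $V_3$ are smooth at the point $O$ where $s=t=0$, as is every sextic in Weierstrass form. On each of the charts $s=1$, $t=1$ and $x_i=1$, the derivative of the equation with respect to a suitable coefficient is $\pm1$. So the equation lies in the square of no maximal ideal, and $V_i$ is regular.

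Now we work over $\bar k_0$. On $V_1$ and $V_3$ there is no singular point with $s=0$ and $t=1$, because $c_5\neq0$. In characteristic $2$, a simple critical point of a function $G$ of two variables gives a singularity $A_1$ of $y^2=G$, since the mixed quadratic term of $G$ is non-zero there.

For $V_1$, the critical points of $x^3+tx+b(1,t)$ are given by $t=x^2$ and $x+c_1+c_3x^4+c_5x^8=0$. There are $8$ of them, all simple.

For the quartic $x_0x_1x_2(x_0+x_1+x_2)$, the critical points are the $7$ points of $\PP^2(\FF_2)$, all simple. So the generic quartic also has exactly $7$ critical points, all simple. This gives the type of $V_2$.

For $V_3$, the singular points are given by $y=0$ and $q(t)=0$, where
$$q(t)=\frac{d}{dt}b(1,t)=c_1-c_2t+c_4t^3-c_5t^4 .$$
This polynomial has $4$ simple roots, since it specializes to $1-t^4$. Each gives a singularity $y^2=x^3+z^2$, which is of type $A_2$.

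By adjunction $-K_{V_i}={\cal O}(1)$, which gives the degree $d$. The minimal resolution has Picard number $10-d$, and the singularities have total rank $9-d$. So the Picard number is one. \qed

Let $K$ be finitely generated and separable over $k_0$. By separability the derivations $\partial/\partial c_j$ and $\partial/\partial c_m$ extend to $K$. We fix extensions $\partial_j$ and $\partial_m$, and use the conventions of Section 2C.

We start with degree two.

\begin{lemma}
The set $V_2(K)$ lies in finitely many anticanonical curves.
\end{lemma}

\pf We may restrict to points with $x_0=1$ and $x_1x_2\neq0$. Put
$$N_v=\max(0,-v(x_1),-v(x_2)).$$
Only finitely many points have $\deg N$ bounded, so we assume it is large. Write ${\bf x}=(x_0,x_1,x_2)$, and let ${\bf f}\in K^3$ be the gradient of $F$ at ${\bf x}$. Euler's identity and the relations $\partial_m(w^2)=0$ give
\begin{equation}\label{two}
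{\bf f}\cdot{\bf x}=0,\qquad{\bf f}\cdot\partial_m{\bf x}=m({\bf x}).
\end{equation}
By Lemma 2.4, the entries of the cross product ${\bf z}_m={\bf x}\times\partial_m{\bf x}$ have weight $2$. From (\ref{two}) we get
$${\bf f}\cdot\bigl(x_i\,\partial_m{\bf x}-(\partial_mx_i)\,{\bf x}\bigr)=x_i\,m({\bf x}).$$
The vector in brackets has weight $2$, and the quintic monomials are full of weight $5$. So ${\bf f}$ is full of weight $3$.

Let $\mu$ be a cubic monomial, let $i\neq j$, and put $\delta=x_j\partial_{x_i\mu}+x_i\partial_{x_j\mu}$. By (\ref{two}), the vector ${\bf f}\neq0$ is orthogonal to ${\bf x}$ and to $\delta{\bf x}$. Hence
\begin{equation}\label{syz}
x_j{\bf z}_{x_i\mu}+x_i{\bf z}_{x_j\mu}={\bf x}\times\delta{\bf x}=\lambda_{ij}(\mu)\,{\bf f}
\end{equation}
for some $\lambda_{ij}(\mu)\in K$. The left side has weight $3$. By Lemma 2.6, the element $\lambda_{ij}(\mu)$ has weight $0$ and takes finitely many values. Multiply (\ref{syz}) by the remaining coordinate and sum over the three pairs $\{i,j\}$. Every term on the left occurs twice, so
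$$\lambda_{12}(\mu)x_0+\lambda_{02}(\mu)x_1+\lambda_{01}(\mu)x_2=0 .$$
If some $\lambda_{ij}(\mu)$ is non-zero, the point therefore lies on one of finitely many anticanonical curves.

Suppose that all $\lambda_{ij}(\mu)$ vanish. By (\ref{syz}), the vector ${\bf z}={\bf z}_m/m({\bf x})$ does not depend on $m$. The quartic monomials are full of weight $4$, so ${\bf z}$ has weight $-2$ and vanishes. Then $\partial_m{\bf x}$ is proportional to ${\bf x}$, which contradicts (\ref{two}). \qed

Next we consider degree one in characteristic $2$.

\begin{lemma}
The set $V_1(K)$ is finite.
\end{lemma}

\pf The points with $s=0$ and $t=1$ satisfy $y^2=x^3+c_6$, so $x^2\partial_6x=1$. If $v(x)>0$, Lemma 2.4 gives $2v(x)\leq D_v$. Hence $1/x\in\LL(D)$, and there are finitely many such points.

Now let $s=1$. Put $A=x^2+t$ and $B=x+c_1+c_3t^2+c_5t^4$. Differentiating the equation of $V_1$ gives
\begin{equation}\label{one}
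A\,\partial_jx+B\,\partial_jt=t^j\qquad(0\leq j\leq6).
\end{equation}
Let $N'=(t)_\infty$ and $N_v=\max(N'_v,\lceil-v(x)/2\rceil)$. Again we may assume that $\deg N$ is large. By Lemma 2.4, both $\partial_jx$ and $\partial_jt$ have weight $2$.

The pair $(A,B)$ is full of weight $4$. Where $N_v=N'_v$, this follows from (\ref{one}) with $j=0$ and $j=6$. Where $N_v>N'_v$, we have $v(x)<-2N'_v$ and so $v(A)=2v(x)$. If moreover no $c_j$ has a pole at $v$, then $2v(y)=3v(x)$. So $v(x)$ is even and equals $-2N_v$. At the finitely many poles of the $c_j$ we still have $v(x)\leq-2N_v+1$. Thus
\begin{equation}\label{A}
v(A)\leq-4N_v+D_v\qquad\mbox{whenever }N_v>N'_v .
\end{equation}

Put $\delta_j=t\partial_j+\partial_{j+1}$ for $0\leq j\leq5$. By (\ref{one}) we have $A\,\delta_jx=B\,\delta_jt$, so
$$(\delta_jt,\delta_jx)=\lambda_j(A,B)$$
for some $\lambda_j\in K$. The left side has weight $3$. Hence $\lambda_j$ has weight $-1$ and vanishes. With $\tau=\partial_0t$ and $\xi=\partial_0x$ we obtain
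$$\partial_jt=t^j\tau,\qquad\partial_jx=t^j\xi,\qquad A\xi+B\tau=1 .$$
Both $\tau$ and $t^6\tau$ lie in $\LL(2N'+D)$, so $\tau\in\LL(D-4N')$.

We claim that $\xi$ has weight $-2$. Where $N_v=N'_v$, we have $v(\xi)\geq4N_v-D_v$, because $\xi$ and $t^6\xi$ have weight $2$. Where $N_v>N'_v$, we have $v(B)\geq-2N_v-4N'_v-D_v$. So $v(1+B\tau)\geq-2N_v-D_v$, and (\ref{A}) gives $v(\xi)\geq2N_v-D_v$.

It follows that $\xi=0$ and $B\tau=1$. As $\tau\neq0$, the degree of $N'$ is bounded, so $t$ takes finitely many values. The relation $B=1/\partial_0t$ determines $x$ from $t$, and then $y$ is determined too. \qed

\begin{lemma}
We have $V_1(k_0)=\{O\}$.
\end{lemma}

\pf Take a point with $(s,t)\neq(0,0)$ and coordinates in $R=\FF_2[c_0,\dots,c_6]$. If a prime $\varpi$ divides $s$, $t$ and $x$, the equation shows that $\varpi^2\mid x$ and $\varpi^3\mid y$. After rescaling we may thus assume $\gcd(s,t,x)=1$. Put
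$$A=x^2+s^3t,\quad B=s^2x+c_1s^4+c_3s^2t^2+c_5t^4,$$
$$X_j=\partial_jx,\quad T_j=s\partial_jt+t\partial_js .$$
The homogeneous form of (\ref{one}) is $AX_j+BT_j=s^{6-j}t^j$. It shows that $A$ and $B$ are coprime.

Let $n'=\max(\deg s,\deg t)$ and $n=\max(n',\frac12\deg x)$. Then $X_j$ and $T_j$ have degree at most $2n-1$. Also $\max(\deg A,\deg B)\geq4n$. This follows from the identity above if $n=n'$, and from $\deg A=4n$ if $n>n'$. The pair $(tT_j+sT_{j+1},\,tX_j+sX_{j+1})$ is an $R$-multiple of $(A,B)$ of degree at most $3n-1$. So it is zero.

Write $(s,t)=g\cdot(s_0,t_0)$ with $s_0,t_0$ coprime, and let $n_0=\max(\deg s_0,\deg t_0)$. Then $T_j=g^2(s_0\partial_jt_0+t_0\partial_js_0)$. The relations $tT_j=sT_{j+1}$ give
$$s_0\partial_jt_0+t_0\partial_js_0=s_0^{6-j}t_0^j\,\tau\qquad(0\leq j\leq 6)$$
for some $\tau\in R$. The left side has degree at most $2n_0-1$, so $\tau=0$. Hence $AX_j=s^{6-j}t^j$ for all $j$. A prime factor of $A$ would divide $s$, $t$ and $x$, so $A=1$. But then some $X_j$ has degree $6n'$. So $\deg x>6n'$ and $\deg A=2\deg x>0$, a contradiction. \qed

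Finally we treat degree one in characteristic $3$.

\begin{lemma}
The set $V_3(K)$ lies in the union of finitely many anticanonical curves and finitely many curves $y=c(s,t)$ with $c$ a cubic form.
\end{lemma}

\pf After discarding finitely many anticanonical curves, we may assume that $s=1$ and that $N'=(t)_\infty$ has large degree. Put $N_v=\max(N'_v,\lceil-v(y)/3\rceil)$, and let $q$ be the quartic polynomial from the proof of Lemma 4.1. Differentiating the equation of $V_3$ gives
\begin{equation}\label{three}
y\,\partial_jy+q(t)\,\partial_jt=-t^j\qquad(0\leq j\leq6).
\end{equation}
By Lemma 2.4, we have $\partial_jy\in\LL(3N+D)$ and $\partial_jt\in\LL(2N'+D)$. For $\delta_j=t\partial_j-\partial_{j+1}$, equation (\ref{three}) gives
$$(\delta_jt,\delta_jy)=\lambda_j\,(y,-q(t))\qquad(0\leq j\leq5)$$
with $\lambda_j\in K$. Here $\delta_jt\in\LL(3N'+D)$ and $\delta_jy\in\LL(4N+D)$. We claim that
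\begin{equation}\label{lam}
\lambda_j\in\LL(D-3(N-N')).
\end{equation}
Where $N_v=N'_v$, equation (\ref{three}) with $j=0$ and $j=6$ shows that $v(y)\leq-3N_v+D_v$ or $v(q(t))\leq-4N_v+D_v$. In either case $v(\lambda_j)\geq-D_v$. Where $N_v>N'_v$, we have $2v(y)=3v(x)$ unless some $c_j$ has a pole at $v$. So $v(y)\leq-3N_v+D_v$, and we use $\lambda_j=\delta_jt/y$. This proves (\ref{lam}). In particular $(\lambda_0,\dots,\lambda_5)$ takes finitely many values, and we may regard it as fixed.

\medskip
{\it Case $1$: all $\lambda_j$ vanish.} Then $\partial_jt=t^j\partial_0t$. So $\partial_0t\in\LL(D-4N')$, and all $\partial_jt$ vanish. By (\ref{three}), both $1/y$ and $t^6/y$ have weight $3$. This gives $v(1/y)\geq3N'_v-D_v$ where $N_v=N'_v$. Where $N_v>N'_v$ the same inequality holds by the definition of $N$. So $1/y\in\LL(D-3N')=0$, which is absurd.

\medskip
{\it Case $2$: some $\lambda_j$ is non-zero.} By (\ref{lam}), the divisor $N-N'$ is bounded by a fixed divisor. We may thus compute weights with $N'$, and Lemma 2.6(4) applies. We have
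$$t^6\partial_0y-\partial_6y=\sum_{j=0}^5t^{5-j}\delta_jy=-q(t)\sum_{j=0}^5\lambda_jt^{5-j}.$$
The right side is a fixed polynomial in $t$ of degree at most $9$. Write it as $t^6\alpha(t)+\gamma t^5+\beta(t)$, with $\deg\alpha\leq3$, $\deg\beta\leq4$ and $\gamma\in K$. Put $Z=\partial_0y-\alpha(t)$. Then
$$t^5(tZ-\gamma)=\partial_6y+\beta(t)$$
has weight $4$. So $tZ-\gamma$ has weight $-1$ and vanishes. Now $tZ=\gamma$ has weight $0$, so $Z$ has weight $-1$ and vanishes too. Equation (\ref{three}) for $j=0$ becomes
\begin{equation}\label{last}
\alpha(t)\,y+q(t)\,\partial_0t=-1 .
\end{equation}

The polynomials $\alpha$ and $q$ are coprime. Indeed, if $G$ were a non-constant common factor, (\ref{last}) would show that $1/G(t)$ has some weight. By Lemma 2.6(4) it would have negative weight, which is absurd.

Choose a polynomial $c$ of degree at most $3$ with $c\alpha\equiv-1\pmod q$, and put $z=(y-c(t))/q(t)$. By (\ref{last}),
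$$z\,\alpha(t)=-\partial_0t-\frac{1+c\alpha}{q}(t).$$
So both $z\alpha(t)$ and $zq(t)$ have some weight. As $\alpha$ and $q$ are coprime, so does $z$. Since $zq(t)$ has weight $3$ and $\deg q=4$, the element $z$ has weight $-1$ and vanishes. Thus $y=c(t)$, where $c$ depends only on $(\lambda_0,\dots,\lambda_5)$. \qed

Lemmas 4.2--4.5 prove Theorem 1.3.

\medskip
{\em Proof of Corollary} 1.4. A rational map $\PP^n_k\dashrightarrow V_i$ is defined over a finitely generated subextension $K$ of $k/k_0$, and $K/k_0$ is separable. As $K$ is infinite, the $K$-points are dense in the image. By Theorem 1.3 the map is not dominant, and for $i=1$ it is constant. \qed

Corollary 1.4 and Theorem 3.6 together prove Theorem 1.2.

\begin{remark}\rm
In Theorem 1.3(2) and (3) one cannot expect finiteness, because $V_2$ and $V_3$ contain rational curves over the separable closure $k$ of $k_0$. On $V_3$ take the anticanonical curves over the roots of $b$. On $V_2$ take a general $k$-point, and restrict $F$ to the line through its image in the direction annihilated by $dF$. This gives a curve $(w+w_0)^2=f_2u^2+f_3u^3+f_4u^4$. Here $f_3\neq0$, since the point lies on no line of $V_2$. The curve is birational to a smooth conic, so it is rational over $k$. Thus a $k$-rational curve passes through every general $k$-point of $V_2$, although $V_2$ is not unirational.
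\end{remark}

\section{Rational Points on the Conic Bundle}

This section proves Theorem 1.6. The conics $S_t$ are smooth because of the term $x_0x_1$, and $S$ is geometrically rational by Tsen's theorem.

Let $\partial_{0j}$ and $\partial_{1j}$ be extensions to $K$ of $\partial/\partial a_j$ and $\partial/\partial b_j$. Let $t\in K$ and $(x_0:x_1:w)\in S_t(K)$, and put $N=(t)_\infty$. We must bound $\deg N$. Put
$$G=a'(t)x_0^2+b'(t)x_1^2,\qquad W(\partial)=x_0\partial x_1+x_1\partial x_0 .$$
For any choice of the homogeneous coordinates, differentiation gives
\begin{equation}\label{conic}
G\,\partial_{ij}t=t^jx_i^2+W(\partial_{ij})\qquad(i=0,1;\ 0\leq j\leq4).
\end{equation}

Let $D$ be as in Lemma 2.4 for all the $\partial_{ij}$. Consider a $v$ with $N_v>D_v$, and scale the coordinates so that $\min(v(x_0),v(x_1))=0$. Then $v(W(\partial_{ij}))\geq-D_v$. For an index $i$ with $v(x_i)=0$, equation (\ref{conic}) gives
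\begin{equation}\label{top}
v(G\,\partial_{i4}t)=-4N_v .
\end{equation}
As $\partial_{i4}t\in\LL(2N+D)$, we get $v(G)\leq-2N_v+D_v$.

Now let $\delta=t\partial_{ij}+\partial_{i,j+1}$, for either $i$ and $0\leq j\leq3$. By (\ref{conic}), the element $G\,\delta t=W(\delta)$ has valuation at least $-N_v-D_v$. Hence $v(\delta t)\geq N_v-2D_v$. Since $\delta t$ has weight $3$ in any case, Lemma 2.6(3) shows that it has weight $-1$.

Suppose that $\deg N$ is large. Then all the $\delta t$ vanish, so $\partial_{i4}t=t^4\partial_{i0}t$. By Lemma 2.6(4), the element $\partial_{i0}t$ has weight $-2$ and vanishes. So $\partial_{04}t=\partial_{14}t=0$. But some $v$ has $N_v>D_v$, and this contradicts (\ref{top}). Hence $\deg N$ is bounded, and $t$ takes finitely many values.

The last assertion of Theorem 1.6 follows as in the proof of Corollary 1.4. \qed

\section*{References}
\begin{description}
\item[{\rm [BT1]}] F. Bernasconi and H. Tanaka: {\em On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu {\bf 21} (2022); numbering as in arXiv:1903.10116.

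\item[{\rm [BT2]}] F. Bernasconi and H. Tanaka: {\em Geometry and arithmetic of geometrically integral regular del Pezzo surfaces}, arXiv:2408.11378.

\item[{\rm [CLOP]}] I. Cheltsov, K. Loginov, D. Orlov and Yu. Prokhorov: {\em Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

\item[{\rm [Co]}] K. R. Coombes: {\em Every rational surface is separably split}, Comment. Math. Helv. {\bf 63} (1988), 305--311.

\item[{\rm [G]}] R. Gao: {\em Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree $2$}, arXiv:2610.39284.

\item[{\rm [I]}] V. A. Iskovskikh: {\em Rational surfaces with a pencil of rational curves}, Mat. Sb. {\bf 74} (1967), 608--638.

\item[{\rm [KM]}] J. Koll\'ar and M. Mella: {\em Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. {\bf 139} (2017), 915--936.

\item[{\rm [KN]}] T. Kawakami and M. Nagaoka: {\em Classification of Du Val del Pezzo surfaces of Picard rank one in characteristic two and three}, arXiv:2012.09405.

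\item[{\rm [Ko1]}] J. Koll\'ar: {\em Nonrational hypersurfaces}, J. Amer. Math. Soc. {\bf 8} (1995), 241--249.

\item[{\rm [Ko2]}] J. Koll\'ar: {\em Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu {\bf 1} (2002), 467--476.

\item[{\rm [Ma]}] Yu. I. Manin: {\em Cubic Forms}, 2nd ed., North-Holland, 1986.

\item[{\rm [OS]}] K. Oguiso and S. Schr\"oer: {\em Unirationality and geometric unirationality for hypersurfaces in positive characteristics}, arXiv:2002.09228.

\item[{\rm [Sh]}] T. Shioda: {\em On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli {\bf 39} (1990), 211--240.

\item[{\rm [STV]}] C. Salgado, D. Testa and A. V\'arilly-Alvarado: {\em On the unirationality of del Pezzo surfaces of degree two}, J. London Math. Soc. {\bf 90} (2014), 121--139.

\item[{\rm [T]}] H. Tanaka: {\em Minimal model program for excellent surfaces}, Ann. Inst. Fourier {\bf 68} (2018), 345--376.

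\item[{\rm [Voi]}] C. Voisin: {\em On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. {\bf 44} (1996), 200--213.

\item[{\rm [Vol]}] J. F. Voloch: {\em A Diophantine problem on algebraic curves over function fields of positive characteristic}, Bull. Soc. Math. France {\bf 119} (1991), 121--126.

\item[{\rm [Ye]}] Q. Ye: {\em On Gorenstein log del Pezzo surfaces}, Japan. J. Math. {\bf 28} (2002), 87--136.
\end{description}

\end{document}
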